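\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent\underline{Step #1}.}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[Reflected BSDEs with resistance]{Reflected BSDEs with resistance on an arbitrary time horizon}
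\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the reflected backward stochastic differential equations with resistance introduced by Qian and Xu, in which the driver depends on the reflecting process $K$. Their well-posedness was known when the Lipschitz constant in $K$ or the horizon is small. For a square integrable obstacle, we prove that a solution exists on every horizon as soon as the driver and the terminal value are uniformly continuous in $K$. No monotonicity is needed. We also find the exact condition on the one-sided Lipschitz constants under which the solution is unique for all data. Both results rest on the family of Snell envelopes obtained by freezing the value of $K$.
\end{abstract}

\maketitle

\section{Introduction}

Reflected backward stochastic differential equations (BSDEs) were introduced by El Karoui, Kapoudjian, Pardoux, Peng and Quenez \cite{EKPPQ}. Given a terminal value $\xi$, a Lipschitz driver $f$ and an obstacle $L$, one looks for adapted processes $(Y,Z,K)$, with $K$ continuous and non-decreasing, such that
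\[
Y_t=\xi+\int_t^T f(s,Y_s,Z_s)\,ds+K_T-K_t-\int_t^T Z_s\,dB_s,\qquad 0\le t\le T,
\]
where $Y\ge L$ and $K$ increases only when $Y=L$. The solution exists and is unique on every horizon, and $Y$ is the value of an optimal stopping problem. In the hedging of an American claim, $K$ is the cumulative amount that can be withdrawn from the hedging portfolio.

Qian and Xu \cite{QX} let this cumulative amount act on the dynamics. They replace the driver by
\[
f(s,Y_s,Z_s,K_s),
\]
call the result a reflected BSDE \emph{with resistance}, and apply it to super-hedging under a wealth constraint. The equation is no longer purely backward, because $K$ starts from $0$ at time $0$ and carries the past into the driver. In particular, solutions on short intervals cannot be pasted together. Using the Skorokhod equation and a contraction argument, Qian and Xu prove existence and uniqueness when $f$ is Lipschitz in $K$ with a constant that is small in relation to the horizon.

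Later work has enlarged the class of drivers. Luo \cite{Luo} allows time delays and obtains well-posedness on a short horizon. Wu \cite{Wu} allows anticipation, keeps a smallness condition on the resistance for well-posedness, and studies comparison and minimal solutions when the driver is monotone in the resistance. A short horizon is also required by Ma and Wang \cite{MW} for a related equation, in which the increasing process acts through the driver alone. The mean-reflected equations with resistance of \cite{Luo2,LS}, where $K$ is deterministic, form a different problem. To our knowledge, two basic questions about the equation of Qian and Xu have remained open. Does a solution exist when the resistance is neither small nor monotone? And when exactly is it unique?

We answer both questions, and we allow the terminal value to depend on $K_T$ as well.

\begin{itemize}
\item[(1)] If the obstacle is square integrable, a solution exists on every horizon for every driver that is Lipschitz in $(y,z)$ and uniformly continuous in $k$ (Theorem \ref{thm:exist}).
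\item[(2)] Suppose that the slope of $f$ is at most $\alpha$ in $y$ and at least $-\gamma$ in $k$, and that $\xi$ does not depend on $K_T$. Then uniqueness holds for all such data if and only if
\begin{equation}\label{eq:intro}
\gamma\int_0^T e^{\alpha s}\,ds\le 1 .
\end{equation}
The Lipschitz constant in $z$ plays no role. Theorem \ref{thm:unique} gives the exact condition when $\xi$ also depends on $K_T$.
\end{itemize}

The main tool is the Snell envelope $U(\cdot,k)$ of the ordinary reflected BSDE in which the resistance is frozen at the constant $k$. Every solution satisfies $Y_t\le U(t,K_t)$, with equality under \eqref{eq:intro}, and the solution we construct always satisfies the equality. The backward component is then a known function of $K$, and it remains to solve a scalar forward problem for $K$. This problem is discontinuous, since $K$ moves only on the contact set of $U$, and no compactness is available in $\omega$. We show that its approximate solutions form a downward directed family, so that a minimizing sequence is a Cauchy sequence.

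The idea of recovering an increasing process from a family of stopping problems indexed by its level comes from singular control, see Karatzas and Shreve \cite{KS} and Bank and El Karoui \cite{BEK}. Those works rely on convexity or monotonicity in the level, which we do not assume. Passing to a minimal element is in the spirit of Perron's method, and of the use of extremal solutions for scalar SDEs by Barlow and Perkins \cite{BP}. We treat dependence on the current value $K_t$, as in \cite{QX}, and not the delayed or anticipated dependence of \cite{Luo,Wu}.

Section \ref{sec:form} states the equation and the assumptions, and introduces the frozen Snell envelopes. Section \ref{sec:exist} proves existence. Section \ref{sec:unique} proves the uniqueness criterion and its sharpness. The comparison lemma used in Section \ref{sec:form} is recalled in the Appendix.

\subsection*{Notation}
Fix $T>0$. Let $B$ be a $d$-dimensional Brownian motion on a complete probability space $(\Omega,\Fc,\P)$, and let $(\Fc_t)_{t\le T}$ be its augmented filtration. We write $\|\cdot\|$ for the norm of $L^2(\P)$, and $|R|_t$ for the total variation on $[0,t]$ of a finite variation process $R$. We set $\sgn(0)=0$. We use the following spaces.
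\begin{itemize}
\item[(i)] $\Sc^2$ is the space of continuous adapted processes $Y$ with $\sup_t|Y_t|\in L^2$.
\item[(ii)] $\Hc^2$ is the space of progressively measurable processes $Z$, with values in $\R$ or $\R^d$, such that $\E\int_0^T|Z_t|^2dt<\infty$.
\item[(iii)] $\Ac^2$ is the set of non-decreasing $K\in\Sc^2$ with $K_0=0$.
\end{itemize}
Stopping times take values in $[0,T]$. The letter $C$ denotes a constant that depends only on the data $(T,f,\xi,L)$ and may change from line to line.

\section{Formulation of the problem}\label{sec:form}

\subsection{Reflected BSDEs with resistance}

\begin{definition}
A solution of the reflected BSDE with resistance associated with $(f,\xi,L)$ is a triple $(Y,Z,K)\in\Sc^2\times\Hc^2\times\Ac^2$ such that
\begin{equation}\label{eq:main}
\left\{
\begin{aligned}
&Y_t=\xi(K_T)+\int_t^T f(s,Y_s,Z_s,K_s)\,ds+K_T-K_t-\int_t^TZ_s\,dB_s,\\
&Y_t\ge L_t\ \text{ for all }t\in[0,T],\qquad \int_0^T(Y_t-L_t)\,dK_t=0 .
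\end{aligned}
\right.
\end{equation}
\end{definition}

The equation of \cite{QX} is the case where $\xi$ does not depend on $K_T$.

\subsection{Assumptions on $(f,\xi,L)$}
The first assumption is in force throughout the paper.

\medskip
\noindent\underline{\bf Assumption (H1)}. There are a constant $C_f>0$ and a continuous, concave, non-decreasing function $\mu:\R_+\to\R_+$ with $\mu(0)=0$ such that the following hold.
\begin{itemize}
\item[(i)] The map $f:[0,T]\times\Omega\times\R\times\R^d\times\R_+\to\R$ is progressively measurable, $f(\cdot,0,0,0)\in\Hc^2$, and
\[
|f(t,y,z,k)-f(t,y',z',k')|\le C_f\big(|y-y'|+|z-z'|\big)+\mu(|k-k'|).
\]
\item[(ii)] For each $k\ge0$, $\xi(k)$ is $\Fc_T$-measurable and square integrable, and $|\xi(k)-\xi(k')|\le\mu(|k-k'|)$.
\item[(iii)] The obstacle $L$ is continuous and adapted, $\sup_tL_t^+\in L^2$, and $L_T\le\xi(k)$ for all $k$.
\end{itemize}

\medskip
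By concavity, for each $\delta>0$ there is a constant $C_\delta\ge0$ such that
\begin{equation}\label{eq:mod}
\mu(x)\le\delta+C_\delta x,\qquad x\ge0 .
\end{equation}
For uniqueness we need one-sided bounds.

\medskip
\noindent\underline{\bf Assumption (H2)}. There are constants $\alpha\in\R$ and $\beta,\gamma\ge0$ such that, for $y\ge y'$ and $k\ge k'$,
\begin{gather*}
f(t,y,z,k)-f(t,y',z,k)\le\alpha(y-y'),\\
f(t,y,z,k)-f(t,y,z,k')\ge-\gamma(k-k'),\qquad \xi(k)-\xi(k')\ge-\beta(k-k').
\end{gather*}

\medskip
With these constants we associate the non-negative function
\begin{equation}\label{eq:c}
c(t):=\beta e^{\alpha(T-t)}+\gamma\int_0^{T-t}e^{\alpha s}\,ds .
\end{equation}
It solves $c'=-(\gamma+\alpha c)$ with $c(T)=\beta$. Since this equation is autonomous, either $c$ is constant or $c'$ never vanishes. For existence we add an integrability condition.

\medskip
\noindent\underline{\bf Assumption (H3)}. At least one of the following holds:
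\begin{itemize}
\item[(a)] $\sup_tL_t^-\in L^2$;
\item[(b)] (H2) holds and $\max_{[0,T]}c<\frac12$.
\end{itemize}

\begin{remark}
Condition (a) restricts neither the resistance nor the horizon. Condition (b) holds when the Lipschitz constants in $k$ are small. We include it to cover the setting of \cite{QX}, where only $L^+$ is assumed integrable. Remark \ref{rem:H3} shows that (H3) cannot be dropped.
\end{remark}

\subsection{The frozen Snell envelopes}
Fix a constant $k\ge0$. By \cite[Theorem 5.2]{EKPPQ}, there is a unique $(U^k,V^k,A^k)\in\Sc^2\times\Hc^2\times\Ac^2$ such that
\begin{equation}\label{eq:frozen}
\left\{
\begin{aligned}
&dU^k_t=-f(t,U^k_t,V^k_t,k)\,dt-dA^k_t+V^k_t\,dB_t,\qquad U^k_T=\xi(k),\\
&U^k\ge L,\qquad\int_0^T(U^k_t-L_t)\,dA^k_t=0 .
\end{aligned}
\right.
\end{equation}
By \cite[Proposition 2.3]{EKPPQ}, $U^k$ has the Snell envelope representation
\begin{equation}\label{eq:snell}
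U^k_t=\esssup_{\tau\ge t}\E\Big[\int_t^\tau f(s,U^k_s,V^k_s,k)\,ds+L_\tau\1_{\{\tau<T\}}+\xi(k)\1_{\{\tau=T\}}\,\Big|\,\Fc_t\Big].
\end{equation}
Let $\lambda$ solve $\lambda'=-(C_f\lambda+1)$ with $\lambda(T)=1$, and set $\nu:=\lambda(0)\mu$. Note that $1\le\lambda\le\lambda(0)$.

\begin{lemma}\label{lem:U}
There is a jointly continuous random field $U(t,k)$ such that $U(\cdot,k)=U^k$ a.s.\ for each $k$ and, a.s.\ for all $t,k,k'$,
\begin{equation}\label{eq:Umod}
|U(t,k)-U(t,k')|\le\nu(|k-k'|).
\end{equation}
Under {\rm(H2)} we also have
\begin{equation}\label{eq:Umon}
U(t,k)-U(t,k')\ge-c(t)(k-k')\qquad\text{for }k\ge k'.
\end{equation}
\end{lemma}

\begin{proof}
Fix $k,k'$ and put $\bar Y_t:=U^k_t+\lambda(t)\mu(|k-k'|)$. Then
\[
d\bar Y_t=-f(t,\bar Y_t,V^k_t,k')\,dt-dR_t+V^k_t\,dB_t,
\]
where, by (H1),
\[
dR_t=dA^k_t+\big[f(t,U^k_t,V^k_t,k)-f(t,\bar Y_t,V^k_t,k')+(C_f\lambda(t)+1)\mu(|k-k'|)\big]dt\ge0 .
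\]
Moreover $\bar Y_T\ge\xi(k')$. As $\bar Y\ge L$, the measure $dA^{k'}$ does not charge $\{U^{k'}>\bar Y\}$. Lemma \ref{lem:comp} gives $U^{k'}\le\bar Y$, and \eqref{eq:Umod} follows for fixed $k,k'$ by symmetry.

Under (H2) and for $k\ge k'$, the same argument applies to $\bar Y_t:=U^k_t+c(t)(k-k')$, because
\[
f(t,\bar Y_t,V^k_t,k')\le f(t,U^k_t,V^k_t,k)+(\gamma+\alpha c(t))(k-k').
\]
This gives \eqref{eq:Umon} for fixed $k,k'$. We define $U$ for rational $k$ and extend it by uniform continuity.
\end{proof}

In particular, a.s.\ $U(t,k)\ge L_t$ and $U(T,k)=\xi(k)$ for all $(t,k)$.

\begin{definition}
A solution of \eqref{eq:main} is a \emph{Snell solution} if $Y_t=U(t,K_t)$ for all $t$.
\end{definition}

\begin{proposition}\label{prop:rep}
Every solution of \eqref{eq:main} satisfies $Y_t\le U(t,K_t)$ for all $t$. If {\rm(H2)} holds and $c\le1$ on $[0,T]$, every solution is a Snell solution.
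\end{proposition}

\begin{proof}
Fix rational numbers $k\ge0$ and $\delta>0$. We omit the time variable.

Put $G:=\delta+C_\delta|K-k|$ and $\underline Y:=Y-\lambda G$. Then $d\underline Y=-f(\underline Y,Z,k)\,dt-dR+Z\,dB$, with
\[
dR=\big(1+\lambda C_\delta\sgn(K-k)\big)dK+\big[f(Y,Z,K)-f(\underline Y,Z,k)-(C_f\lambda+1)G\big]dt .
\]
By (H1) and \eqref{eq:mod}, the bracket is non-positive and $\underline Y_T\le\xi(k)$. On $\{\underline Y>U^k\}$ we have $Y>L$, so $dK$ does not charge this set. Lemma \ref{lem:comp} gives $Y-\lambda G\le U^k$. For fixed $(t,\omega)$ we let $k\to K_t(\omega)$ and then $\delta\to0$, and obtain $Y_t\le U(t,K_t)$.

Now assume (H2) and $c\le1$. Put $G:=\delta+C_\delta(k-K)^+$ and $\bar Y:=Y+c\,(K-k)^++\lambda G$. Then $d\bar Y=-f(\bar Y,Z,k)\,dt-dR+Z\,dB$, with
\begin{align*}
dR={}&\big(1-c\1_{\{K>k\}}+\lambda C_\delta\1_{\{K<k\}}\big)dK\\
&+\big[f(Y,Z,K)-f(\bar Y,Z,k)+(\gamma+\alpha c)(K-k)^++(C_f\lambda+1)G\big]dt .
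\end{align*}
The first term is non-negative because $c\le1$. The bracket is non-negative by (H1) and (H2) on $\{K>k\}$, and by (H1) and \eqref{eq:mod} on $\{K\le k\}$. In the same way $\bar Y_T\ge\xi(k)$. Since $\bar Y\ge L$, Lemma \ref{lem:comp} gives $U^k\le\bar Y$. The same passage to the limit yields $U(t,K_t)\le Y_t$.
\end{proof}

\section{Existence of a solution via the frozen Snell envelopes}\label{sec:exist}

In this section we assume (H1) and (H3). We first build approximate Snell solutions. We then show that below any two of them there is a third, and use this to pass to the limit.

\subsection{Approximate solutions}

\begin{definition}\label{def:eps}
Let $\eps>0$. A triple $(Y,Z,K)\in\Sc^2\times\Hc^2\times\Ac^2$ is an \emph{$\eps$-solution} if:
\begin{itemize}
\item[(a)] $|Y_t-U(t,K_t)|\le\eps$ for all $t$;
\item[(b)] $|Y_t-L_t|\le\eps$ for $dK$-almost every $t$;
\item[(c)] $dY_t=-f(t,Y_t,Z_t,K_t)\,dt-dK_t-dR_t+Z_t\,dB_t$, where $R$ is a continuous adapted finite variation process with $\big\||R|_T\big\|\le\eps$.
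\end{itemize}
\end{definition}

By (a), an $\eps$-solution satisfies $Y\ge L-\eps$. A Snell solution is an $\eps$-solution for every $\eps$.

The next estimate is proved forward in time, which is why it needs no smallness. With $P=K$ and $\tau=T$, it applies to all $\eps$-solutions with $\eps\le1$.

\begin{lemma}\label{lem:apriori}
Let $\tau$ be a stopping time. Suppose that, on $[0,\tau]$,
\[
dY_t=-f_t\,dt-dP_t-dR_t+Z_t\,dB_t,\qquad f_t:=f(t,Y_t,Z_t,K_t),
\]
where $Y,K,R$ are continuous and adapted, $P_{\cdot\wedge\tau}\in\Ac^2$, $Z\1_{[0,\tau]}\in\Hc^2$, $0\le K\le P$ and $\big\||R|_\tau\big\|\le1$. Suppose also that $|Y_t-U(t,K_t)|\le1$ on $[0,\tau]$, and that $Y\le L+1$ holds $dP$-a.e.\ on $[0,\tau]$. Then
\begin{equation}\label{eq:apriori}
\E\Big[\sup_{t\le\tau}|Y_t|^2+P_\tau^2+\int_0^\tau\big(|Z_t|^2+|f_t|^2\big)dt\Big]\le C .
\end{equation}
\end{lemma}

\begin{proof}
We stop $Y,P,R$ at $\tau$ and set $Z_t=0$ and $f_t=0$ after $\tau$. There are a non-negative $\Lambda\in L^2$ and a constant $c_*\in[0,\frac12)$, depending only on the data, such that
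\begin{equation}\label{eq:bounds}
-\Lambda-c_*P_t\le Y_t\le\Lambda+CP_t\quad\text{for all }t,\qquad Y\le\Lambda\quad dP\text{-a.e.}
\end{equation}
Indeed, the upper bounds follow from \eqref{eq:Umod}, \eqref{eq:mod} and $\sup_t L_t^+\in L^2$. The lower bound follows from $Y\ge L-1$ under (H3)(a), and from $Y_t\ge U(t,0)-c(t)K_t-1$ under (H3)(b). Consequently,
\begin{equation}\label{eq:fgrowth}
|f_t|\le|f(t,0,0,0)|+C(1+\Lambda+P_t+|Z_t|).
\end{equation}
In particular $g(t):=1+\big\|\int_0^t|f_s|\,ds\big\|$ is finite.

Integration by parts gives
\[
Y_tP_t+\tfrac12P_t^2=\int_0^tY_s\,dP_s-\int_0^tP_s\,(f_s\,ds+dR_s)+\int_0^tP_sZ_s\,dB_s .
\]
The last term is a martingale, since $P_T(\int_0^T|Z_s|^2ds)^{1/2}$ is integrable. By \eqref{eq:bounds},
\[
\big(\tfrac12-c_*\big)\E[P_t^2]\le\E\Big[P_t\Big(2\Lambda+\int_0^t|f_s|\,ds+|R|_t\Big)\Big],
\]
so that $\|P_t\|\le Cg(t)$. The equation for $Y$ and \eqref{eq:bounds} then give $\|\int_0^tZ_s\,dB_s\|\le Cg(t)$. By \eqref{eq:fgrowth} we get $\E\int_0^t|f_s|^2ds\le Cg(t)^2$. Hence
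\[
g(t)\le g(s)+C\sqrt{t-s}\;g(t),\qquad s\le t .
\]
Thus $g(t)\le2g(s)$ whenever $t-s\le(2C)^{-2}$. As $g(0)=1$, finitely many steps give $g(T)\le C$, and \eqref{eq:apriori} follows.
\end{proof}

We now describe the approximation scheme. It follows the frozen envelope at the level $jh$, and moves to the level $(j+1)h$ only at a contact time. At such a time the envelope can only jump upwards, and the jump is repaid from the reflection of the next stage. The scheme also respects a given cap $\bar K$. The reflection that the cap forbids is recorded in a separate process $O$.

For $h>0$, set
\[
e_h:=\max\big\{h,\ 2\nu(h),\ T(C_f\nu(h)+\mu(h))\big\},
\]
which tends to $0$ with $h$.

\begin{lemma}\label{lem:scheme}
Let $e_h\le1$, and let $\bar K\in\Ac^2$ or $\bar K\equiv+\infty$. There exist $(Y,Z,K)\in\Sc^2\times\Hc^2\times\Ac^2$, $O\in\Ac^2$ and a continuous adapted process $R$ with $|R|_T\le e_h$ such that:
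\begin{itemize}
\item[(i)] $dY_t=-f(t,Y_t,Z_t,K_t)\,dt-d(K+O)_t-dR_t+Z_t\,dB_t$;
\item[(ii)] $|Y_t-U(t,K_t)|\le e_h$ for all $t$, and $Y=L$ holds $d(K+O)$-a.e.;
\item[(iii)] $K\le\bar K+h$, and $K\ge\bar K$ holds $dO$-a.e.
\end{itemize}
The bound \eqref{eq:apriori} holds with $P=K+O$ and $\tau=T$. If $\bar K\equiv+\infty$, then $O=0$ and $(Y,Z,K)$ is an $e_h$-solution.
\end{lemma}

\begin{proof}
Set $\tau_0=0$, $J_0=0$ and $O_0=0$. Given a stopping time $\tau_j$ and an $\Fc_{\tau_j}$-measurable variable $J_j\in[0,\nu(h)]$, put $a^j_t:=A^{jh}_t-A^{jh}_{\tau_j}$ for $t\ge\tau_j$, and
\[
\tau_{j+1}:=\inf\big\{t\ge\tau_j:\ a^j_t\ge J_j+h,\ \ U(t,jh)=L_t,\ \ \bar K_t\ge(j+1)h\big\}\wedge T .
\]
The three conditions are closed, so they hold at $\tau_{j+1}$ on the event $\{\tau_{j+1}<T\}$. On this event let
\[
J_{j+1}:=U(\tau_{j+1},(j+1)h)-U(\tau_{j+1},jh)=U(\tau_{j+1},(j+1)h)-L_{\tau_{j+1}} ,
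\]
and let $J_{j+1}:=0$ otherwise. Then $0\le J_{j+1}\le\nu(h)$.

On $\{\tau_j<T\}$ and for $t\in[\tau_j,\tau_{j+1}]$, define
\begin{align*}
Y_t&:=U(t,jh)-(J_j-a^j_t)^+, & Z_t&:=V^{jh}_t,\\
K_t&:=jh+\min\{(a^j_t-J_j)^+,h\}, & O_t&:=O_{\tau_j}+(a^j_t-J_j-h)^+ .
\end{align*}
When $\tau_{j+1}<T$, the formulas of stages $j$ and $j+1$ both give $Y=L$ and $K=(j+1)h$ at time $\tau_{j+1}$. Hence $Y$, $K$ and $O$ are continuous on each $[0,\tau_n]$. Let us check (i)--(iii) there.

On stage $j$ we have $dA^{jh}=-d(J_j-a^j)^++dK+dO$. By \eqref{eq:frozen}, (i) holds with
\[
dR_t=\big[f(t,U(t,jh),Z_t,jh)-f(t,Y_t,Z_t,K_t)\big]dt .
\]
Since $|Y_t-U(t,jh)|\le\nu(h)$ and $|K_t-jh|\le h$, we get the bound on $R$ and the first part of (ii). The measure $d(K+O)$ equals $\1_{\{a^j>J_j\}}dA^{jh}$, so it is carried by times at which $Y_t=U(t,jh)=L_t$. This proves (ii).

On stage $j$ we also have $\bar K\ge jh$ and $K\le(j+1)h$, so $K\le\bar K+h$. For $dO$-almost every $t\in[\tau_j,\tau_{j+1})$, the first two conditions in the definition of $\tau_{j+1}$ hold. The third must then fail, so $\bar K_t<(j+1)h=K_t$. This proves (iii).

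Only finitely many frozen equations are involved on $[0,\tau_n]$. Hence Lemma \ref{lem:apriori} applies with $\tau=\tau_n$ and $P=K+O$, and its constant does not depend on $n$. As $K_{\tau_n}=nh$ on $\{\tau_n<T\}$, we obtain $\P(\tau_n<T)\le C/(nh)^2$. So a.s.\ $\tau_n=T$ for large $n$, and \eqref{eq:apriori} holds on $[0,T]$ by monotone convergence. The last assertion follows from (iii).
\end{proof}

The key point is that the process $O$ is small when the cap is the minimum of two approximate solutions.

\begin{proposition}\label{prop:directed}
For every $\delta>0$ there is $\eps>0$ with the following property. For any two $\eps$-solutions $(Y^1,Z^1,K^1)$ and $(Y^2,Z^2,K^2)$, there is a $\delta$-solution $(Y,Z,K)$ such that $K\le K^1\wedge K^2+\delta$.
\end{proposition}

\begin{proof}
Let $0<\eps\le\eta\le1$, to be chosen later, and take $h$ with $e_h\le\eps$. Let $(Y,Z,K)$, $O$ and $R$ be given by Lemma \ref{lem:scheme} with $\bar K=K^1\wedge K^2$. Fix $i\in\{1,2\}$, let $R^i$ be the remainder of the $i$-th triple, and write
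\begin{gather*}
D:=Y^i-Y,\qquad \zeta:=Z^i-Z,\qquad H:=K^i-K,\qquad S:=R^i-R,\\
F_t:=f(t,Y^i_t,Z^i_t,K^i_t)-f(t,Y_t,Z_t,K_t).
\end{gather*}
Then $\big\||S|_T\big\|\le2\eps$ and
\begin{equation}\label{eq:D}
dD_t=-F_t\,dt-dH_t+dO_t-dS_t+\zeta_t\,dB_t .
\end{equation}
We have $H\ge-h\ge-\eta$. Therefore, by \eqref{eq:Umod},
\begin{equation}\label{eq:close}
|H|\le\eta\quad\text{and}\quad|D|\le\rho:=\nu(\eta)+2\eta\qquad\text{on }\{H\le\eta\}.
\end{equation}

\step{1} We claim that
\begin{equation}\label{eq:zeta}
\E\int_0^T\1_{\{H_t\le\eta\}}|\zeta_t|^2dt\le C\rho .
\end{equation}
Let $\chi(x):=\rho\sqrt{\rho^2+x^2}$. This function is convex, $|\chi'|\le\rho$, and $\chi''\ge2^{-3/2}$ on $[-\rho,\rho]$. It\^o's formula and \eqref{eq:D} give
\begin{align*}
\tfrac12\E\int_0^T\chi''(D_t)|\zeta_t|^2dt\le\rho\,\E\Big[&|D_T-D_0|+\int_0^T|F_t|\,dt\\
&+K^i_T+K_T+O_T+|S|_T\Big].
\end{align*}
The right-hand side is at most $C\rho$ by \eqref{eq:apriori}. Now \eqref{eq:zeta} follows from \eqref{eq:close}.

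\step{2} The Skorokhod conditions give
\begin{equation}\label{eq:sign}
D\,dH\le2\eps\,d(K^i+K).
\end{equation}
Indeed, $dK^i$-a.e.\ we have $Y^i\le L+\eps\le Y+2\eps$, and $dK$-a.e.\ we have $Y=L\le Y^i+\eps$.

\step{3} Choose $\psi\in C^1(\R)$ with $\psi=1$ on $(-\infty,0]$, $\psi=0$ on $[\eta,\infty)$, and $-2/\eta\le\psi'\le0$. As $H$ is continuous and of finite variation, integration by parts in $\psi(H)D$ gives
\begin{align*}
\int_0^T\psi(H)\,dO={}&\big[\psi(H_t)D_t\big]_{t=0}^{t=T}+\int_0^T\psi(H)\,dH\\
&+\int_0^T\psi(H)\,(F\,dt+dS-\zeta\,dB)+\int_0^T|\psi'(H)|\,D\,dH .
\end{align*}
We bound the four terms in turn.
\begin{itemize}
\item The first is at most $2\rho$, by \eqref{eq:close}.
\item The second equals $\int_0^{H_T}\psi(x)\,dx\le\eta$.
\item By \eqref{eq:close}, $\psi(H)|F|\le C_f\rho+\mu(\eta)+C_f\1_{\{H\le\eta\}}|\zeta|$. With \eqref{eq:zeta} and $\mu(\eta)\le\rho$, the third term has $L^2$ norm at most $C(\rho+\sqrt\rho)$.
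\item The fourth is at most $(4\eps/\eta)(K^i_T+K_T)$, by \eqref{eq:sign}.
\end{itemize}
The left-hand side is non-negative, so
\[
\Big\|\int_0^T\psi(K^i-K)\,dO\Big\|\le C\Big(\rho+\sqrt\rho+\frac\eps\eta\Big),\qquad i=1,2 .
\]

\step{4} By Lemma \ref{lem:scheme}(iii), $\psi(K^1-K)+\psi(K^2-K)\ge1$ holds $dO$-a.e. Hence $\|O_T\|\le C(\rho+\sqrt\rho+\eps/\eta)$. We choose first $\eta$ and then $\eps$ so small that this bound plus $\eps$ is at most $\delta$. Then $(Y,Z,K)$ is a $\delta$-solution with remainder $R+O$, and $K\le K^1\wedge K^2+\delta$.
\end{proof}

\subsection{Passage to the limit}

\begin{theorem}\label{thm:exist}
Let $T>0$ be arbitrary, and assume {\rm(H1)} and {\rm(H3)}. Then \eqref{eq:main} has a Snell solution $(Y,Z,K)$ such that $K\le K'$ for every other Snell solution $(Y',Z',K')$. Its initial value $Y_0=U(0,0)$ is the largest initial value of any solution.
\end{theorem}

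\begin{proof}
For a non-negative process $X$, set $I(X):=\E[X_T+\int_0^TX_t\,dt]$.

\step{1} \emph{A minimizing sequence is Cauchy.} Let $m(\eps)$ be the infimum of $I(K)$ over all $\eps$-solutions. By Lemmas \ref{lem:apriori} and \ref{lem:scheme}, $m(\eps)\le C$ for $\eps\le1$. As $\eps$ decreases to $0$, $m(\eps)$ increases to a finite limit $m$. Choose $\frac1n$-solutions $(Y^n,Z^n,K^n)$ with $I(K^n)\to m$.

Let $\delta>0$, and let $\eps$ be given by Proposition \ref{prop:directed}. If $1/n\le\eps$ and $K'$ is the third component of an $\eps$-solution, then $I(K^n\wedge K')\ge m(\delta)-(1+T)\delta$. That is,
\begin{equation}\label{eq:cauchy}
I\big((K^n-K')^+\big)\le I(K^n)-m(\delta)+(1+T)\delta .
\end{equation}
Take $K'=K^p$, let $n,p\to\infty$, and then let $\delta\to0$. By symmetry,
\begin{equation}\label{eq:L1}
I(|K^n-K^p|)\to0\qquad\text{as }n,p\to\infty .
\end{equation}

\step{2} \emph{Convergence of the triples.} Let $D,\zeta,H,S,F$ denote the differences between the $n$-th and $p$-th values of $Y$, $Z$, $K$, $R$ and of the driver. Put $\eps_{np}:=\frac1n+\frac1p$. All limits in this step are taken as $n,p\to\infty$.

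We have $|D|\le\eps_{np}+\nu(|H|)$. By \eqref{eq:L1} and \eqref{eq:mod}, $D\to0$ in $L^1(dt\otimes d\P)$ and $D_T\to0$ in $L^1(\P)$. Now let $\chi(x):=\sqrt{1+x^2}-1$. As in \eqref{eq:sign}, $D\le\eps_{np}$ holds $dK^n$-a.e., and $-D\le\eps_{np}$ holds $dK^p$-a.e. Since $\chi'$ is odd and $\chi'(x)\le x^+$, it follows that $\chi'(D)\,dH\le\eps_{np}\,d(K^n+K^p)$. It\^o's formula gives
\begin{equation}\label{eq:ito}
\chi(D_t)+\tfrac12\int_t^T\chi''(D_s)|\zeta_s|^2ds\le\Gamma-\int_t^T\chi'(D_s)\zeta_s\,dB_s,
\end{equation}
where
\[
\Gamma:=\chi(D_T)+\int_0^T|\chi'(D_s)F_s|\,ds+\eps_{np}(K^n_T+K^p_T)+|S|_T .
\]
As $|\chi'(x)|\le1\wedge|x|$, we have $\chi'(D)\to0$ in $\Hc^2$, while $F$ is bounded in $\Hc^2$ by \eqref{eq:apriori}. Thus $\E[\Gamma]\to0$, and so $\E\int_0^T\chi''(D_s)|\zeta_s|^2ds\to0$.

The variables $\sup_t|D_t|$ are bounded in $L^2$, and $\chi''$ is bounded below by a positive constant on each bounded set. Therefore $\int_0^T|\zeta_s|^2ds\to0$ in probability. The integrals $\int\zeta\,dB$ and $\int\chi'(D)\zeta\,dB$ then tend to $0$ uniformly in $t$, in probability. By \eqref{eq:ito}, so does $D$. By (H1) and \eqref{eq:L1}, $\int_0^T|F_s|\,ds\to0$ in probability. Finally, the identity
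\[
dH=-dD-F\,dt-dS+\zeta\,dB,\qquad H_0=0,
\]
shows that $\sup_t|H_t|\to0$ in probability.

\step{3} \emph{The limit is a Snell solution.} Along a subsequence, a.s., $(Y^n,K^n)$ converges uniformly to a pair $(Y,K)$, and $Z^n$ converges in $L^2(0,T)$ to a process $Z$. By \eqref{eq:apriori} and Fatou's lemma, $(Y,Z,K)\in\Sc^2\times\Hc^2\times\Ac^2$.

Definition \ref{def:eps}(a) gives $Y_t=U(t,K_t)$. Hence $Y\ge L$ and $Y_T=\xi(K_T)$. Definition \ref{def:eps}(c) gives the dynamics in \eqref{eq:main}. The measures $dK^n$ converge weakly to $dK$, and $Y^n-L$ converges uniformly to the continuous function $Y-L$. By Definition \ref{def:eps}(b),
\[
\int_0^T(Y_t-L_t)\,dK_t=\lim_n\int_0^T(Y^n_t-L_t)\,dK^n_t=0 .
\]

\step{4} \emph{Extremality.} If $K'$ comes from a Snell solution, \eqref{eq:cauchy} applies for every $\delta$ and all large $n$. By Fatou's lemma $I((K-K')^+)=0$, so $K\le K'$ by continuity. The last assertion follows from Proposition \ref{prop:rep} at $t=0$.
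\end{proof}

\begin{remark}
The value $U(0,0)$ depends only on $f(\cdot,\cdot,\cdot,0)$, $\xi(0)$ and $L$. The resistance may change the later evolution of a Snell solution, but it does not change its initial value.
\end{remark}

\begin{remark}
Continuity in $k$ cannot be dropped. Take $L=0$, $\xi=0$ and $f=\1_{\{k>0\}}-\1_{\{k=0\}}$. For any solution and $t<T$, we have $Y_t\ge T-t>0$ on $\{K_t>0\}$. So $dK$ does not charge $\{K>0\}$, which forces $K=0$. Then $Y_0=-T<L_0$, a contradiction.
\end{remark}

\begin{remark}\label{rem:H3}
Assumption (H3) cannot be dropped either. Take $f=-\gamma(1+k)$ and $\xi=0$, with $\gamma T>1$. Choose $0<t_0<t_1<T$ with $\gamma(T-t_1)\ge1$, and a finite $\Fc_{t_0}$-measurable variable $X\ge0$ that is not in $L^2$. Let $L$ equal $0$ on $[0,t_0]$ and $-X$ on $[t_1,T]$, and let it be affine in between. Then (H1) holds, and \eqref{eq:snell} gives
\[
U(t,k)=\max\{L_t,\,-\gamma(1+k)(T-t)\},\qquad t\ge t_0 .
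\]
Suppose that a solution exists, and let $\sigma:=\inf\{t\ge t_0:L_t\le-1-K_t\}\wedge t_1$. On $[t_0,\sigma]$ we have $U(t,K_t)=L_t$, so $Y=L$ by Proposition \ref{prop:rep}. On this interval $Y$ has finite variation, so $Z=0$ and $dK=-dL-f\,dt\ge-dL$. Hence $K_\sigma\ge-L_\sigma$. This forces $\sigma=t_1$ and $K_{t_1}\ge X$, which contradicts $K\in\Ac^2$. We do not claim that the constant $\frac12$ in (H3)(b) is optimal.
\end{remark}

\section{The exact condition for uniqueness}\label{sec:unique}

By \eqref{eq:Umon}, the map $k\mapsto U(t,k)+k$ is strictly increasing when $c(t)<1$. This inequality turns out to be the exact condition for uniqueness. Assumption (H3) is not used in the next theorem.

\begin{theorem}\label{thm:unique}
Fix $T>0$, $\alpha\in\R$ and $\beta,\gamma\ge0$, and define $c$ by \eqref{eq:c}. The following are equivalent.
\begin{itemize}
\item[(i)] $c(t)<1$ for all $t\in(0,T)$.
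\item[(ii)] For all data satisfying {\rm(H1)}, and {\rm(H2)} with these constants, \eqref{eq:main} has at most one solution.
\end{itemize}
If {\rm(i)} fails, uniqueness already fails for some deterministic Lipschitz data with $L=0$.
\end{theorem}

\begin{proof}
Steps 1--3 prove that (i) implies (ii), and Step 4 proves the converse.

Assume (i), so that $c\le1$ on $[0,T]$. Let $(Y,Z,K)$ and $(Y',Z',K')$ be two solutions. Both are Snell solutions, by Proposition \ref{prop:rep}. Put
\begin{gather*}
D:=Y-Y',\qquad\zeta:=Z-Z',\qquad H:=K-K',\qquad W:=D+cH,\\
F_t:=f(t,Y_t,Z_t,K_t)-f(t,Y'_t,Z'_t,K'_t).
\end{gather*}
By \eqref{eq:Umon}, $W\ge0$ on $\{H>0\}$ and $W\le0$ on $\{H<0\}$, while $W=0$ on $\{H=0\}$. So $|W|=\sgn(H)W$ and $W_0=0$. Moreover,
\begin{equation}\label{eq:W}
dW=-\big[F+(\gamma+\alpha c)H\big]dt-(1-c)\,dH+\zeta\,dB .
\end{equation}

\step{1} \emph{No local time appears in $|W|$.} Let $s_n(x):=\tanh(nx)$. The Skorokhod conditions give $D\,dH\le0$. As $s_n'\ge0$,
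\[
d\big(s_n(H)W\big)=s_n(H)\,dW+s_n'(H)(D+cH)\,dH\le s_n(H)\,dW+c\,Hs_n'(H)\,dH .
\]
The functions $xs_n'(x)$ are uniformly bounded and tend to $0$ pointwise, and $s_n\to\sgn$ boundedly. By dominated convergence, for Stieltjes and for stochastic integrals,
\begin{equation}\label{eq:tanaka}
d|W|\le\sgn(H)\,dW .
\end{equation}
Also $d|H|=\sgn(H)\,dH$, because $H$ is continuous and of finite variation.

\step{2} \emph{An integral inequality.} Write $F=b\cdot\zeta+F^0$, where $b$ is progressively measurable with $|b|\le C_f$, and
\[
F^0_t:=f(t,Y_t,Z'_t,K_t)-f(t,Y'_t,Z'_t,K'_t).
\]
On $\{H>0\}$ we have $Y'=Y+cH-|W|$. By (H1) and (H2),
\begin{align*}
f(t,Y',Z',K')&\le f(t,Y+cH,Z',K')+C_f|W|\\
&\le f(t,Y,Z',K)+(\gamma+\alpha c)H+C_f|W| .
\end{align*}
Exchanging the two solutions on $\{H<0\}$, we get everywhere
\[
-\sgn(H)\big[F^0+(\gamma+\alpha c)H\big]\le C_f|W| .
\]
Let $\Q$ be the Girsanov measure under which $B^\Q:=B-\int_0^\cdot b_s\,ds$ is a Brownian motion. By \eqref{eq:W} and \eqref{eq:tanaka},
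\[
d|W|\le C_f|W|\,dt-(1-c)\,d|H|+\sgn(H)\zeta\,dB^\Q .
\]
With $w(t):=e^{-C_ft}(1-c(t))$, this gives
\[
e^{-C_ft}|W_t|+\int_0^tw(s)\,d|H_s|\le\int_0^te^{-C_fs}\sgn(H_s)\zeta_s\,dB^\Q_s .
\]
The density of $\Q$ is in $L^2(\P)$. So $\sup_t|H_t|$ and $(\int_0^T|\zeta_s|^2ds)^{1/2}$ are $\Q$-integrable, and the right-hand side is a $\Q$-martingale. The function $u(t):=\E^\Q|H_t|$ is continuous and $u(0)=0$. Integrating by parts and taking expectations, we obtain
\begin{equation}\label{eq:gron}
w(t)u(t)\le\int_0^tw'(s)u(s)\,ds,\qquad t\le T .
\end{equation}

\step{3} \emph{Conclusion.} By (i), $w>0$ on $(0,T)$. If $w(0)>0$, Gronwall's lemma gives $u=0$ on $[0,T)$.

Suppose now that $w(0)=0$, that is, $c(0)=1$. Then $c$ is not constant, so $c'(0)<0$, and $w'>0$ on some interval $[0,t_0]$ with $0<t_0<T$. If $u$ had a positive maximum over $[0,t_0]$, attained at $t$, then \eqref{eq:gron} and $u(0)=0$ would give
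\[
w(t)u(t)<u(t)\int_0^tw'(s)\,ds=w(t)u(t),
\]
which is impossible. So $u=0$ on $[0,t_0]$, and Gronwall's lemma gives $u=0$ on $[t_0,T)$.

In both cases $K=K'$ by continuity. Then $Y=U(\cdot,K)=Y'$, and hence $Z=Z'$.

\step{4} \emph{Sharpness.} For $x>0$ consider the data
\begin{equation}\label{eq:example}
f(t,y,z,k)=\alpha y-1-\gamma k,\qquad\xi(k)=(x-\beta k)^+,\qquad L=0 .
\end{equation}
They satisfy (H1) and (H2). We define a family of deterministic triples $(Y^s,0,K^s)$, indexed by $s<T$, as follows:
\begin{align*}
K^s_t&=0, & Y^s_t&=|s|e^{-\alpha t}+\int_0^te^{-\alpha r}dr, &&\text{if }s\le0,\\
K^s_t&=\int_0^{t\wedge s}e^{\gamma r}dr, & Y^s_t&=e^{\gamma s}\int_0^{(t-s)^+}e^{-\alpha r}dr, &&\text{if }0\le s<T .
\end{align*}
These triples are pairwise distinct. Each satisfies $dY=-f\,dt-dK$, $Y\ge0$, $\int_0^TY\,dK=0$ and $Y_T>0$. So $(Y^s,0,K^s)$ solves \eqref{eq:main} for the data \eqref{eq:example} with
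\[
x=G(s):=Y^s_T+\beta K^s_T .
\]
The function $G$ is continuous on $(-\infty,T)$ and strictly decreasing on $(-\infty,0]$. For $0<s<T$, differentiation gives
\[
G'(s)=e^{\gamma s-\alpha(T-s)}\big(c(s)-1\big).
\]
Suppose that (i) fails. Since $c$ is monotone, $c\ge1$ on a non-degenerate subinterval of $(0,T)$, and $G$ is non-decreasing there. So the continuous function $G$ is not strictly monotone, and hence not injective. Any two indices with the same value of $G$ give two solutions for the same data.
\end{proof}

For the equation of Qian and Xu, Theorems \ref{thm:exist} and \ref{thm:unique} combine as follows.

\begin{corollary}
Assume {\rm(H1)} and $L\in\Sc^2$, and suppose that $\xi$ does not depend on $k$. Then \eqref{eq:main} has a solution for every $T>0$. If moreover {\rm(H2)} holds and $\gamma\int_0^Te^{\alpha s}ds\le1$, the solution is unique and satisfies $Y_t=U(t,K_t)$. The constant $1$ cannot be increased.
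\end{corollary}

\begin{proof}
We may take $\beta=0$. Then $c$ is either identically $0$ or strictly decreasing, so condition (i) of Theorem \ref{thm:unique} is equivalent to $c(0)\le1$, which is \eqref{eq:intro}. When $\beta=0$, the terminal value in \eqref{eq:example} does not depend on $k$.
\end{proof}

\begin{remark}
In this corollary, the equation is well posed on every horizon when $f$ is non-decreasing in $k$, since then $\gamma=0$. The same is true when $\alpha<0$ and $\gamma\le-\alpha$. If $f$ is only known to be $\gamma$-Lipschitz in $k$, one can take $\alpha=C_f$, and uniqueness holds for
\[
T\le\frac1{C_f}\log\Big(1+\frac{C_f}\gamma\Big).
\]
By \eqref{eq:example}, this horizon is optimal.
\end{remark}

\section{Appendix: a comparison lemma}

The following lemma is a form of the comparison theorem \cite[Theorem 4.1]{EKPPQ}. We include the short proof because we apply it to finite variation terms that need not be monotone.

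\begin{lemma}\label{lem:comp}
Let $g(t,y,z)$ be a progressively measurable driver that is $C_f$-Lipschitz in $(y,z)$. For $i=1,2$, let $(Y^i,Z^i)\in\Sc^2\times\Hc^2$, and let $R^i$ be a continuous adapted finite variation process such that
\[
dY^i_t=-g(t,Y^i_t,Z^i_t)\,dt-dR^i_t+Z^i_t\,dB_t .
\]
If $Y^1_T\le Y^2_T$ and $\1_{\{Y^1>Y^2\}}\,d(R^1-R^2)\le0$, then $Y^1\le Y^2$.
\end{lemma}

\begin{proof}
Put $D:=Y^1-Y^2$, $\zeta:=Z^1-Z^2$ and $a:=2C_f+C_f^2$. We have
\[
2D^+\big|g(t,Y^1,Z^1)-g(t,Y^2,Z^2)\big|\le a(D^+)^2+\1_{\{D>0\}}|\zeta|^2,
\]
and $D^+\,d(R^1-R^2)\le0$. It\^o's formula for $e^{at}(D^+_t)^2$ therefore gives
\[
e^{at}(D_t^+)^2\le-2\int_t^Te^{as}D_s^+\zeta_s\,dB_s .
\]
The right-hand side has mean zero, so $D_t^+=0$ a.s. We conclude by continuity.
\end{proof}

\end{document}
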